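\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QAut}{QAut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\id}{id}
\newcommand{\ot}{\otimes}
\newcommand{\QG}{\mathbb G}
\newcommand{\QK}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

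\title[Edge Ariadne quantum groups]{Edge Ariadne quantum groups and the isometries of log-Laplacians on Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quantum isometry group of the log-Laplacian spectral triple of any finite strongly connected graph other than a cycle, for every value of the coupling constant. It is an Ariadne quantum group in the sense of Freslon, Gerontogiannis and Skalski, but one attached to the edge matrix of the graph, and it is always strictly larger than the quantum group previously proposed. Its action is ergodic exactly when the graph is regular. Moreover, two graphs give quantum isometric spectral triples exactly when they are fractionally isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a compact Riemannian manifold is an isometry precisely when it commutes with the Laplacian. This description survives in noncommutative geometry, where it leads to the isometry group of a spectral triple (\cite{Park}) and, once compact quantum groups are allowed to act, to Goswami's quantum isometry group (\cite{Gos}).

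For the Cuntz--Krieger algebra $O_A$ of a primitive matrix $A\in M_N(\{0,1\})$, Gerontogiannis, Goffeng and Mesland \cite{GGM} built a Dirac operator $D$ out of a log-Laplacian and a potential. Its isometry group is stated in \cite[Theorem 6.3]{GGM} to be $\T^N\rtimes\Aut(A)$. Freslon, Gerontogiannis and Skalski \cite{FGS} then introduced the \emph{Ariadne quantum groups} $\QG_A^\ell$. They showed that $\QG_A^\infty$ acts isometrically on $O_A$, and ergodically if all entries of $A$ equal $1$, and their main theorem asserts that $\QG_A^\infty$ is the quantum isometry group. These descriptions are taken up in \cite{GG} and, for irreducible matrices, in \cite{GM}. In \cite[Remark 2.3]{GG} a parameter $\eta>0$ is added to the construction, and the quantum isometry group is observed to be independent of $\eta$ outside a finite set of values, for which the question is left open.

Our starting point is that both groups are too small, for every $A$. Multiplying each \emph{edge} generator $s_is_js_j^*$ of $O_A$ by its own phase is an isometry, and it is in general not linear in the Cuntz--Krieger generators $s_i$ (Proposition \ref{prop:torus}). Hence the universality statement of \cite{FGS} does not hold. We compute the actual quantum isometry group. We allow periodic graphs, multiple edges and an arbitrary coupling constant $\eta$ in front of the log-Laplacian (the operator of \cite{FGS} has $\eta=1$), and we do not assume that actions preserve the KMS state. Below, $o(e)$ and $t(e)$ are the origin and the terminus of an edge $e$.

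\begin{thmx}\label{thmA}
Let $E=(E^0,E^1,o,t)$ be a finite strongly connected directed graph which is not a cycle, and let $\eta>0$. Let $C(\QK_E^1)$ be the universal $C^*$-algebra generated by projections $(r_{vw})_{v,w\in E^0}$ and partial isometries $(u_{ef})_{e,f\in E^1}$, with range projections $p_{ef}$ and source projections $q_{ef}$, such that
\begin{enumerate}[(I)]
\item $r$, $p$ and $q$ are magic unitaries;
\item $p_{ef}\leq r_{o(e)o(f)}$ and $q_{ef}\leq r_{t(e)t(f)}$.
\end{enumerate}
Let $C(\QK_E^\infty)$ be its quotient by the relations
\begin{enumerate}
\item[(III)] $u_{c_1d_1}\cdots u_{c_nd_n}$ is a partial isometry for all paths $c_1\ldots c_n$ and $d_1\ldots d_n$.
\end{enumerate}
The quantum isometry group of the log-Laplacian spectral triple on $C^*(E)$ with coupling constant $\eta$ is $\QK_E^\infty$, with one exception: if all vertices emit the same number $\rho$ of edges and $\eta=2|E^0|/(\rho-1)$, then it is $\QK_E^1$. In all cases, isometric actions automatically preserve the KMS state, and the classical isometry group is $\T^{E^1}\rtimes\Aut(E)$.
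\end{thmx}

Let us compare this with the earlier picture.
\begin{enumerate}
\item The relations found in \cite{FGS} are the right ones, but for another matrix: $\QK_E^\ell=\QG_{\hat A}^\ell$, where $\hat A$ is the edge matrix of $E$. The exception never occurs in the setting of \cite{FGS}. There the quantum isometry group is therefore $\QG_{\hat A}^\infty$, and $\QG_A^\infty$ is a proper quantum subgroup of it.
\item There is at most one exceptional coupling constant, and for every regular graph the quantum isometry group does jump at this value (Corollary \ref{cor:jump}).
\item Isometric actions are linear in the edge generators, as are the actions studied in \cite{SW} and \cite{JM}.
\end{enumerate}

The additional isometries allow a complete solution of the ergodicity problem. The \emph{colours} of a graph are the classes of its coarsest equitable partition, that is, the output of the colour refinement algorithm. A graph is \emph{regular} if all in-degrees and out-degrees are equal.

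\begin{thmx}\label{thmB}
The fixed point algebra of the quantum isometry group of $C^*(E)$ consists of the continuous functions on the infinite path space which depend only on the sequence of colours visited. In particular, the action is ergodic if and only if $E$ is regular.
\end{thmx}

Thus ergodicity can hold even if the graph has no quantum automorphisms at all. Our arguments also apply to a pair of graphs, and classify the spectral triples up to quantum isometry (Definition \ref{def:isom}).

\begin{thmx}\label{thmC}
The spectral triples of $E$ and $F$, with the same coupling constant, are quantum isometric if and only if $E$ and $F$ are fractionally isomorphic. In that case there is a quantum isometry with coefficients in a matrix algebra.
\end{thmx}

This condition can be tested in polynomial time, whereas quantum isomorphism of the graphs themselves is undecidable (\cite{AMRSSV}).

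The paper is organised as follows. Section \ref{sec:prelim} describes the spectral triple in terms of edges. Section \ref{sec:qiso} introduces isometries and the quantum groups $\QK_E^\ell$. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, which together with Proposition \ref{prop:classical} gives Theorem \ref{thmA}. In Section \ref{sec:prop} we prove Theorems \ref{thmB} and \ref{thmC}, and answer three questions about $\QG_A^\ell$ raised in \cite{FGS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ and $F$ are finite strongly connected directed graphs in which some vertex emits at least two edges. Loops and multiple edges are allowed. We fix $\eta>0$. Objects attached to a graph carry its name as an index only when needed. The symbols $\ot$ and $\odot$ denote the minimal and the algebraic tensor product.

\subsection{Graphs and their algebras}

Let $E^n$ be the set of paths $c=c_1\ldots c_n$ of length $|c|=n$, so that $t(c_k)=o(c_{k+1})$. Vertices are paths of length zero. Let $A_{vw}$ be the number of edges from $v$ to $w$, let $\rho>1$ be the Perron--Frobenius eigenvalue of $A$, and let $m$ be the positive vector with $Am=\rho m$ and $\sum_vm_v=1$. The space $\Sigma_E$ of infinite paths has cylinder sets $C(c)$, and carries the conformal measure
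\[\mu(C(c))=\rho^{-|c|}m_{t(c)}.\]
We write $|x\wedge y|$ for the number of common initial edges of $x,y\in\Sigma_E$.

The algebra $C^*(E)$ is universal for projections $P_v$ with sum $1$ and elements $S_e$ such that
\[S_e^*S_f=\delta_{ef}P_{t(e)},\qquad P_v=\sum_{o(e)=v}S_eS_e^*.\]
Set $S_c=S_{c_1}\cdots S_{c_n}$, $S_v=P_v$ and $\chi_c=S_cS_c^*$. The elements $S_aS_b^*$ with $t(a)=t(b)$ span a dense $*$-subalgebra $\cA$, graded by the degree $|a|-|b|$. For fixed $|a|$ and $|b|$ they are linearly independent. We identify $\chi_c$ with the characteristic function of $C(c)$, and put $\cD_n=\operatorname{span}\{\chi_c:c\in E^n\}$ and $\cD=\bigcup_n\cD_n$. The KMS state $\tau(S_aS_b^*)=\delta_{ab}\,\mu(C(a))$ is faithful. We regard $C^*(E)$ both as a subspace of $H=L^2(C^*(E),\tau)$ and as acting on $H$ by left multiplication.

Call a pair of paths $(a,b)$ \emph{reduced} if $t(a)=t(b)$ and the two paths do not end with the same edge. The second condition is void if one of them has length zero. The path groupoid of $E$ (\cite{KPRR}) is the disjoint union, over the reduced pairs, of the bisections $\Gamma_{a,b}=\{(ax,|a|-|b|,bx):x\in C(t(a))\}$. This gives an orthogonal decomposition
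\begin{equation}\label{eq:decomp}
\cA=\bigoplus_{(a,b)\text{ reduced}}\cA_{a,b},\qquad \cA_{a,b}=\{S_agS_b^*:g\in P_{t(a)}\cD\}.
\end{equation}

Finally, consider any finite directed graph, connected or not, with vertex set $V$ and matrix $A$. The smallest unital subalgebra of $\C^V$ invariant under $A$ and $A^T$ consists of the functions constant on the classes of a partition. These classes are the \emph{colours}. Two vertices of the same colour emit equally many edges to each colour, and receive equally many from each colour. We call $E$ and $F$ \emph{fractionally isomorphic} if each colour of $E\sqcup F$ has as many vertices in $E$ as in $F$. For undirected graphs this is one of the equivalent definitions in \cite{RSU}. The colouring of $E\sqcup E$ is that of $E$ on both copies.

\subsection{The Dirac operator}

For $g\in\cD$ put
\[(\Lambda g)(x)=\int_{C(o(x))}\rho^{1+|x\wedge y|}\,(g(x)-g(y))\,d\mu(y).\]
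The log-Laplacian $\Delta$ and the length $L$ act on $\cA_{a,b}$ by $\Delta(S_agS_b^*)=S_a(\Lambda g)S_b^*$ and $L=|a|+|b|+1$. If $\Pi$ is the projection onto the closed span of all $S_a$, we set
\[D=(2\Pi-1)(\eta\Delta+L),\qquad\text{so that}\qquad |D|=\eta\Delta+L.\]

\begin{remark}\label{rem:dict}
If $A$ has entries in $\{0,1\}$, then $C^*(E)=O_A$ via $S_{(i,j)}=s_is_js_j^*$ and $s_i=\sum_jS_{(i,j)}$. The bisection $\Gamma_{\alpha.\beta}$ of \cite[Section 2]{FGS} is $\Gamma_{a,b}$, where $a$ and $b$ have vertex sequences $\alpha\beta_{|\beta|}$ and $\beta$. On it, the log-Laplacian of \cite{FGS} has kernel $\rho^{|b|+1+|x\wedge y|}$ with respect to the measure $\rho^{-|b|}d\mu(y)$. So for $\eta=1$ our $D$ is exactly the operator studied there.
\end{remark}

We recall the spectral decomposition, which goes back to \cite{GGM}. Let $\cW=\cD_1\ominus\cD_0$. Then $\cW_c=S_c\cW S_c^*$ consists of the functions in $\cD_{|c|+1}$ supported in $C(c)$ with integral zero, and $\cD=\cD_0\oplus\bigoplus_c\cW_c$. The operator $\Lambda$ vanishes on $\cD_0$. If $c$ visits the vertices $v_0,\ldots,v_n$, then splitting the integral according to $|x\wedge y|$ shows that $\Lambda$ acts on $\cW_c$ as the scalar
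\begin{equation}\label{eq:lambda}
\lambda(c)=\sum_{k=0}^{n-1}(\rho m_{v_k}-m_{v_{k+1}})+\rho m_{v_n}=\rho m_{v_0}+(\rho-1)\sum_{k=1}^nm_{v_k}.
\end{equation}
Hence $\cA$ is spanned by eigenvectors of $D$ of two types, where $(a,b)$ is reduced:
\begin{enumerate}[(E1)]
\item $S_aS_b^*$, with eigenvalue $|a|+1$ if $|b|=0$, and $-(|a|+|b|+1)$ otherwise;
\item the elements of $S_a\cW_cS_b^*$ with $o(c)=t(a)$, with eigenvalue $-(|a|+|b|+1+\eta\lambda(c))$.
\end{enumerate}
The eigenspaces $H^\zeta=\ker(D-\zeta)$ are therefore finite-dimensional subspaces of $\cA$, and
\begin{equation}\label{eq:low}
H^1=\cD_0,\qquad H^2=\operatorname{span}\{S_e\},\qquad H^{-2}=\operatorname{span}\{S_e^*\}\oplus(H^{-2}\cap\cD).
\end{equation}
Since $1\in H^1$, the state $\tau$ vanishes on $H^\zeta$ for $\zeta\neq1$. Note also that $D$ commutes with left and right multiplication by each $P_v$, as these are $0$ or $1$ on each $\cA_{a,b}$.

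The following operator will allow us to recover the diagonal from $D$.

\begin{lemma}\label{lem:T}
Define $T:\cA\to\cA$ by $Tx=x-|D|x+\sum_eS_e\,|D|(S_e^*x)$. Then $T$ maps the elements of degree zero into $\cD$. Moreover, it acts as the scalar $2-\eta\rho m_v$ on $\cW_v$, and as the scalar $2-\eta(\rho m_{o(e)}-m_{t(e)})$ on the functions in $\chi_e\cD$ with integral zero.
\end{lemma}

\begin{proof}
Let $(a,b)$ be reduced and $g\in P_{t(a)}\cD$. If $a=ea'$, then $(a',b)$ is reduced and $S_f^*S_agS_b^*=\delta_{ef}S_{a'}gS_b^*$. The length drops by one and $g$ is unchanged, so $T=0$ on $\cA_{a,b}$.

If $|a|=0$ and $o(e)=t(b)$, then $S_e^*gS_b^*=(S_e^*gS_e)S_{be}^*$, and the length increases by one. By conformality of $\mu$,
\[\sum_eS_e\Lambda(S_e^*gS_e)S_e^*=\Lambda g-\Lambda_0g,\quad\text{where}\quad(\Lambda_0g)(x)=\rho\int_{C(o(x))\setminus C(x_1)}(g(x)-g(y))\,d\mu(y).\]
Thus $T(gS_b^*)=(2g-\eta\Lambda_0g)S_b^*$, and the first claim follows. From its formula, $\Lambda_0$ equals $\rho m_v$ on $\cW_v$, and $\rho\,\mu(C(o(e))\setminus C(e))=\rho m_{o(e)}-m_{t(e)}$ on the functions in $\chi_e\cD$ with integral zero.
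\end{proof}

The proof shows that $T$ is bounded, hence so is $[|D|,S_e^*]=S_e^*(T-1)$. Also $[\Pi L,S_e]-S_e\Pi$ is bounded of finite rank. So $D=2\Pi L-|D|$ defines a spectral triple $(\cA,H,D)$ in the present generality too.

\section{Quantum isometries of $C^*(E)$}\label{sec:qiso}

\subsection{Isometries}

We use \cite{NT} as a reference for compact quantum groups $\QG=(C(\QG),\Phi)$. An \emph{action} of $\QG$ on $C^*(E)$ is a unital $*$-homomorphism $\varphi:C^*(E)\to C(\QG)\ot C^*(E)$ such that $(\Phi\ot\id)\varphi=(\id\ot\varphi)\varphi$ and $\varphi(C^*(E))(C(\QG)\ot1)$ has dense span. From now on $B$ denotes a non-zero unital $C^*$-algebra.

\begin{definition}\label{def:isom}
A unital $*$-homomorphism $\varphi:C^*(E)\to B\ot C^*(F)$ is \emph{isometric} if there is a unitary $U:B\ot H_E\to B\ot H_F$ of Hilbert $B$-modules such that
\begin{enumerate}
\item $\varphi(x)=U(1\ot x)U^*$ for all $x\in C^*(E)$;
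\item $U$ intertwines $1\ot D_E$ and $1\ot D_F$, that is, $U(B\ot H_E^\zeta)=B\ot H_F^\zeta$ for all $\zeta\in\mathbb R$.
\end{enumerate}
It is a \emph{quantum isometry} if $U$ can be chosen with $U(1\ot1)=1\ot1$. If a quantum isometry exists for some $B$, the two spectral triples are \emph{quantum isometric}.
\end{definition}

For a quantum isometry we have $(\id\ot\tau)\varphi=\tau(\cdot)1$, and $U$ is the canonical map
\[U_\varphi(b\ot x)=\varphi(x)(b\ot1).\]
So the $D$-isometric actions of \cite[Definition 3.4]{FGS} are the actions which are quantum isometries, and being isometric is a priori a weaker requirement. We will see that for actions the two notions agree. The \emph{quantum isometry group} is the compact quantum group with an isometric action through which every isometric action factors uniquely.

\begin{lemma}\label{lem:eigen}
If $\varphi$ is isometric, then $\varphi(H_E^\zeta)\subset B\ot H_F^\zeta$ for every $\zeta$.
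\end{lemma}

\begin{proof}
Let $x\in H_E^\zeta$. As $D$ commutes with right multiplication by the $P_v$, we have $xH_E^1\subset H_E^\zeta$. Since $U^*(1\ot1)\in B\ot H_E^1$, the vector $\varphi(x)(1\ot1)=U(1\ot x)U^*(1\ot1)$ lies in $B\ot H_F^\zeta$. This vector determines $\varphi(x)$, because $\id\ot\tau$ is faithful.
\end{proof}

Here is the counterexample announced in the introduction.

\begin{prop}\label{prop:torus}
The action of $\T^{E^1}$ given by $\theta_z(S_e)=z_eS_e$ preserves $\tau$, and its canonical implementation commutes with $D$. If $A$ has entries in $\{0,1\}$, it does not factor through the action of $\QG_A^\infty$ on $O_A$.
\end{prop}

\begin{proof}
The automorphism $\theta_z$ fixes $\cD$. It therefore acts on $\cA_{a,b}$ as the scalar $\prod_kz_{a_k}\prod_k\bar z_{b_k}$, while $D$ preserves $\cA_{a,b}$. This proves the first claim. Now let the vertex $i$ emit edges $e\neq f$, and take $z_e\neq z_f$. Then $\theta_z(s_i)=\sum_{o(g)=i}z_gS_g$ is not in the span of $s_1,\ldots,s_N$, whereas the action of $\QG_A^\infty$ leaves that span invariant by definition.
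\end{proof}

\begin{remark}
This contradicts \cite[Theorem 4.5]{FGS}. The gap is in the step ``Linearity of co-action'', where the vectors $s_\alpha$ are taken to be orthogonal to all $s_{\alpha'}s_{\beta'}^*$ with $\alpha',\beta'$ non-empty, although $s_\alpha=\sum_js_{\alpha j}s_j^*$. Since $\theta_z$ is implemented by a function which is constant on each bisection, the choice of measure plays no role. So the example also contradicts \cite[Theorem 6.3]{GGM}. Neither the isometry of the action of $\QG_A^\infty$ nor the ergodicity results of \cite{FGS} are affected.
\end{remark}

\subsection{The edge Ariadne quantum groups}

A matrix over $B$ is \emph{magic} if its entries are projections and each row and each column sums to $1$. We consider relations (I)--(III) of Theorem \ref{thmA} more generally for projections $(r_{vw})_{v\in E^0,w\in F^0}$ and partial isometries $(u_{ef})_{e\in E^1,f\in F^1}$ in $B$. For $c\in E^n$ and $d\in F^n$ we write
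\[u_{cd}=u_{c_1d_1}\cdots u_{c_nd_n},\qquad p_{cd}=u_{cd}u_{cd}^*,\]
with $u_{vw}=p_{vw}=r_{vw}$ for $n=0$. If $r$ and $p$ are magic and (II) holds, then
\begin{equation}\label{eq:marg}
\sum_{e:\,o(e)=v}p_{ef}=r_{v\,o(f)},\qquad\sum_{f:\,o(f)=w}p_{ef}=r_{o(e)\,w}.
\end{equation}
Indeed, (II) gives the inequalities $\leq$, and both sides sum to $1$ over $v$, respectively $w$. Under (I) and (II) the same holds with $q$ and $t$ in place of $p$ and $o$. Moreover, (I) gives
\begin{equation}\label{eq:orth}
u_{ef}u_{e'f'}^*=u_{ef}^*u_{e'f'}=0\quad\text{if exactly one of $e=e'$ and $f=f'$ holds.}
\end{equation}

\begin{lemma}\label{lem:colour}
Assume that (II) holds and that $r$ and $p$ are magic. Then $\rho_E=\rho_F$, and $m_v=m_w$ whenever $r_{vw}\neq0$. If $q$ is also magic, then $E$ and $F$ are fractionally isomorphic, and $r_{vw}\neq0$ implies that $v$ and $w$ have the same colour in $E\sqcup F$.
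\end{lemma}

\begin{proof}
Let $W$ be the unital algebra of functions $g$ on $E^0\sqcup F^0$ such that $g_v=g_w$ whenever $r_{vw}\neq0$. Summing $g_vr_{vw}=g_wr_{vw}$ over $v$ and $w$ gives
\begin{equation}\label{eq:sums}
\sum_{v\in E^0}g_v=\sum_{w\in F^0}g_w,\qquad g\in W.
\end{equation}
Put $A=A_E\oplus A_F$ and let $g\in W$. If $p_{ef}\neq0$ then $q_{ef}\neq0$, so $g_{t(e)}=g_{t(f)}$ by (II). Hence, by \eqref{eq:marg},
\[(Ag)_v\,r_{vw}=\sum_{o(e)=v,\ o(f)=w}g_{t(e)}p_{ef}=\sum_{o(e)=v,\ o(f)=w}g_{t(f)}p_{ef}=(Ag)_w\,r_{vw}.\]
So $AW\subset W$. Applying \eqref{eq:sums} to $A^n1$ gives $|E^n|=|F^n|$ for all $n$, whence $\rho_E=\rho_F=\rho$. By the Perron--Frobenius theorem, the Ces\`aro means of $\rho^{-n}A^n1$ converge to a vector $(\gamma m_E,\gamma'm_F)\in W$ with $\gamma,\gamma'>0$, and $\gamma=\gamma'$ by \eqref{eq:sums}. This proves the first part.

If $q$ is magic, the symmetric computation gives $A^TW\subset W$. So $W$ contains the characteristic function of each colour, and we conclude by \eqref{eq:sums}.
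\end{proof}

We will use the fact that a product $xy$ of partial isometries is a partial isometry if and only if $x^*x$ commutes with $yy^*$ (\cite[Lemma 2]{HW}). The second part of the next lemma adapts an argument from \cite[Proposition 5.18]{FGS}.

\begin{lemma}\label{lem:phi}
Assume (I) and (II).
\begin{enumerate}
\item There is a unital $*$-homomorphism $\varphi:C^*(E)\to B\ot C^*(F)$ such that
\begin{equation}\label{eq:linear}
\varphi(P_v)=\sum_wr_{vw}\ot P_w,\qquad\varphi(S_e)=\sum_fu_{ef}\ot S_f,
\end{equation}
and $\varphi(\cA_E)(B\ot1)$ spans $B\odot\cA_F$.
\item Assume also (III). If $ec$ and $fd$ are paths of the same length, and exactly one of $e=e'$ and $f=f'$ holds, then
\begin{equation}\label{eq:orth2}
u_{ef}\,p_{cd}\,u_{e'f'}^*=0.
\end{equation}
Moreover $u_{cd}u_{cd'}^*=0$ for $d\neq d'$, and $\varphi(\chi_c)=\sum_dp_{cd}\ot\chi_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
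(1) By \eqref{eq:orth},
\[\varphi(S_e)^*\varphi(S_{e'})=\delta_{ee'}\sum_fq_{ef}\ot P_{t(f)},\qquad\varphi(S_e)\varphi(S_e)^*=\sum_fp_{ef}\ot\chi_f.\]
So the defining relations of $C^*(E)$ follow from \eqref{eq:marg} and its analogue for $q$. Next,
\[1\ot S_f=\sum_e\varphi(S_e)(u_{ef}^*\ot1),\qquad1\ot S_f^*=\sum_e\varphi(S_e^*)(u_{ef}\ot1).\]
If $1\ot y=\sum_i\varphi(x_i)(b_i\ot1)$ and $1\ot y'=\sum_j\varphi(x_j')(b_j'\ot1)$, then $1\ot yy'=\sum_{i,j}\varphi(x_ix_j')(b_j'b_i\ot1)$. As the $S_f$ and $S_f^*$ generate $\cA_F$, the spanning property follows.

(2) The projections $q_{ef}$ and $p_{cd}$ commute, by (III) if $|c|\geq1$ and by (II) if $|c|=0$. So $u_{ef}p_{cd}u_{e'f'}^*=u_{ef}p_{cd}q_{ef}u_{e'f'}^*=0$ by \eqref{eq:orth}. The vanishing of $u_{cd}u_{cd'}^*$ follows by applying \eqref{eq:orth} or \eqref{eq:orth2} at the last position where $d$ and $d'$ differ. The formula for $\varphi(\chi_c)$ then follows from $\varphi(S_c)=\sum_du_{cd}\ot S_d$.
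\end{proof}

Recall from \cite[Definition 3.6]{FGS} the algebras $C(\QG_M^\ell)$ of a matrix $M$ with entries in $\{0,1\}$. The algebra $C(\QG_M^1)$ is generated by partial isometries whose range and source projections form magic unitaries $p,q$ which fix the Perron--Frobenius vector and satisfy $Mp=qM$. For $\ell=\infty$, the products along pairs of admissible words are also required to be partial isometries. The \emph{edge matrix} $\hat A$ of $E$ has $\hat A_{ef}=1$ if $t(e)=o(f)$, and $\hat A_{ef}=0$ otherwise.

\begin{prop}\label{prop:qgroup}
Let $\ell\in\{1,\infty\}$. The formula $\Phi(u_{ef})=\sum_gu_{eg}\ot u_{gf}$ makes $\QK_E^\ell$ a compact matrix quantum group of Kac type, and \eqref{eq:linear} defines an action $\varphi_E^\ell$ of it on $C^*(E)$. Moreover $\QK_E^\ell=\QG_{\hat A}^\ell$.
\end{prop}

\begin{proof}
Put $\tilde u_{ef}=\sum_gu_{eg}\ot u_{gf}$, and define $\tilde r,\tilde p,\tilde q$ in the same way. The last three matrices are magic. By \eqref{eq:orth}, $\tilde p$ and $\tilde q$ are the range and source projections of $\tilde u$, and (II) is clear. By (II), $u_{c_1g_1}\cdots u_{c_ng_n}=0$ if $c$ is a path and $g_1\ldots g_n$ is not. So $\tilde u_{cd}=\sum_{b\in E^n}u_{cb}\ot u_{bd}$. For $\ell=\infty$, Lemma \ref{lem:phi} gives $\tilde u_{cd}\tilde u_{cd}^*=\sum_bp_{cb}\ot p_{bd}$. This is a projection, since $\varphi(1)=1$ means that $\sum_bp_{bd}=1$. Hence $\Phi$ exists. The $u_{ef}$ generate the algebra by \eqref{eq:marg}, and $u$ and $\bar u$ are unitary by \eqref{eq:orth}. So we obtain a compact matrix quantum group of Kac type (\cite[Proposition 1.1.4]{NT}), which acts by Lemma \ref{lem:phi}.

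By \eqref{eq:marg} we have $(\hat Ap)_{ef}=r_{t(e)o(f)}=(q\hat A)_{ef}$. The Perron--Frobenius vector $(m_{t(e)})_e$ of $\hat A$ is fixed by $p$ and $q$, by Lemma \ref{lem:colour}. Conversely, let $p,q$ be magic with $\hat Ap=q\hat A$, that is,
\[\sum_{o(g)=t(e)}p_{gf}=\sum_{t(g)=o(f)}q_{eg}.\]
The left side depends on $e$ only through $t(e)$, and the right side depends on $f$ only through $o(f)$. So the common value is a well-defined projection $r_{t(e)o(f)}$. The two expressions show that $r$ is magic and that (II) holds. Finally, the admissible words of $\hat A$ are the paths of $E$.
\end{proof}

\section{The main result}\label{sec:main}

We say that $E$ is \emph{critical} if every vertex emits $\rho$ edges and $\eta=2|E^0|/(\rho-1)$. Equivalently, $\eta(\rho-1)m_v=2$ for all $v$. Without multiple edges we have $\rho\leq|E^0|$, so criticality forces $\eta>2$.

\subsection{From the relations to isometries}

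\begin{prop}\label{prop:suff}
Assume (I) and (II), and assume (III) unless $E$ is critical. Then the map $\varphi$ given by \eqref{eq:linear} is a quantum isometry.
\end{prop}

\begin{proof}
We first show that $\varphi(H_E^\zeta)\subset B\ot H_F^\zeta$ for all $\zeta$.

\smallskip\noindent\textbf{Vectors of type (E1).} If $(a,b)$ is reduced, then by \eqref{eq:orth} only reduced pairs $(a',b')$ contribute to
\[\varphi(S_aS_b^*)=\sum_{a',b'}u_{aa'}u_{bb'}^*\ot S_{a'}S_{b'}^*.\]
They have the same lengths as $(a,b)$, hence the same eigenvalue.

\smallskip\noindent\textbf{The space $\cW$.} Let $g=\sum_eg_e\chi_e\in\cW_E$, so that $\sum_{o(e)=v}g_e\mu(C(e))=0$ for all $v$. We have $\varphi(g)=\sum_{e,f}g_ep_{ef}\ot\chi_f$. By Lemma \ref{lem:colour}, $\mu(C(e))=\mu(C(f))$ whenever $p_{ef}\neq0$. So for every $w\in F^0$,
\[\sum_{o(f)=w}\mu(C(f))\sum_eg_ep_{ef}=\sum_eg_e\,\mu(C(e))\,r_{o(e)w}=0.\]
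This means that $\varphi(\cW_E)\subset B\ot\cW_F$.

\smallskip\noindent\textbf{Vectors of type (E2), critical case.} By Lemma \ref{lem:colour}, $F$ is critical too, with the same $\rho$. In both graphs \eqref{eq:lambda} reads $\eta\lambda(c)=2|c|+2\rho/(\rho-1)$. So the eigenvalue on $S_a\cW_cS_b^*=S_{ac}\cW S_{bc}^*$ depends only on $|ac|+|bc|$. In other words, $D$ is the scalar $-(k+l+1+2\rho/(\rho-1))$ on the sum of the spaces $S_a\cW S_b^*$ over \emph{all} pairs with $|a|=k$ and $|b|=l$, reduced or not. The map $\varphi$ respects these sums, by \eqref{eq:linear} and the previous step.

\smallskip\noindent\textbf{Vectors of type (E2), assuming (III).} For $g\in\cW_{t(c)}$, Lemma \ref{lem:phi}(2) gives
\[\varphi(S_cgS_c^*)=\sum_{d}y_d,\qquad y_d=(u_{cd}\ot S_d)\varphi(g)(u_{cd}\ot S_d)^*\in B\ot\cW_d.\]
If $u_{cd}\neq0$, then by (II) and Lemma \ref{lem:colour} the vector $m$ takes the same values along $c$ and $d$, so $\lambda(c)=\lambda(d)$. Now let $(a,b)$ be reduced with $t(a)=o(c)$. Then
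\[\varphi(S_aS_cgS_c^*S_b^*)=\sum_{t(a')=t(b')=o(d)}(u_{aa'}\ot S_{a'})\,y_d\,(u_{bb'}\ot S_{b'})^*.\]
If $a'$ and $b'$ end with the same edge, the corresponding term vanishes by \eqref{eq:orth2}. Indeed, $a$ and $b$ end with different edges, and the coefficients of $y_d$ are linear combinations of projections $p_{ce,df}$. All remaining terms are of type (E2), with the required eigenvalue.

\smallskip
To conclude, note that $\sum_wr_{vw}m_w=m_v1$ by Lemma \ref{lem:colour}. So $(\id\ot\tau)\varphi=\tau(\cdot)1$ on $H_E^1$, and on the other eigenspaces both sides vanish. Hence $U_\varphi$ preserves inner products. It is onto by Lemma \ref{lem:phi}(1), so it is a unitary, and it has all the properties in Definition \ref{def:isom}.
\end{proof}

\subsection{From isometries to the relations}

As in \cite{FGS}, we start from the eigenspaces $H^1$ and $H^2$. The partial isometry relations will then come from Lemma \ref{lem:T}.

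\begin{prop}\label{prop:nec}
Let $\varphi:C^*(E)\to B\ot C^*(F)$ be isometric. Then $\varphi$ has the form \eqref{eq:linear}, with projections $r_{vw}$ and partial isometries $u_{ef}$ satisfying (II), and $\varphi(\chi_e)=\sum_fp_{ef}\ot\chi_f$. If $E$ is not critical, then (III) holds. If $\varphi$ is a quantum isometry, then (I) holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:eigen} and \eqref{eq:low}, the formulas \eqref{eq:linear} hold for some $r_{vw},u_{ef}\in B$. In particular $\varphi$ respects the degree. The $r_{vw}$ are projections with $\sum_vr_{vw}=1$. From $S_e=P_{o(e)}S_eP_{t(e)}$ we get
\begin{equation}\label{eq:corner}
u_{ef}=r_{o(e)o(f)}\,u_{ef}\,r_{t(e)t(f)}.
\end{equation}

\smallskip\noindent\textbf{Intertwining $T$.} The relation $\sum_e\varphi(S_e)\varphi(S_e)^*=1$ gives $\sum_eu_{ef}u_{ef'}^*=\delta_{ff'}1$ whenever $t(f)=t(f')$. Let $x\in\cA_E$ and $\varphi(x)=\sum_ib_i\ot x_i$. By Lemma \ref{lem:eigen}, $\varphi$ intertwines the operators $|D|$, so
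\[\varphi\Big(\sum_eS_e|D|(S_e^*x)\Big)=\sum_{e,f,f',i}u_{ef}u_{ef'}^*b_i\ot S_f|D|(S_{f'}^*x_i)=\sum_ib_i\ot\sum_fS_f|D|(S_f^*x_i).\]
Here the terms with $t(f)\neq t(f')$ vanish, because $|D|$ commutes with left multiplication by the $P_w$. Thus $\varphi\circ T_E=(\id\ot T_F)\circ\varphi$ on $\cA_E$.

\smallskip\noindent\textbf{Preserving the diagonal.} Consider the subspace
\[\cN=\{g\in\cD_E:\varphi(g)\in B\odot\cD_F\}.\]
It contains $\cD_0$. It contains $T_E(\cD_E)$, since $\varphi$ respects the degree and $T_F$ maps elements of degree zero into $\cD_F$. Finally $S_c^*\cN S_c\subset\cN$ for every path $c$, because $S_d^*\cD_FS_{d'}\subset\cD_F$ when $|d|=|d'|$.

If $E$ is critical, then $2-\eta\rho m_v\neq0$ for all $v$. So $\cD_1\subset\cN$ by Lemma \ref{lem:T}.

If $E$ is not critical, there is an edge $e$ with $\eta(\rho m_{o(e)}-m_{t(e)})\neq2$. Indeed, otherwise the numbers $n_v=\eta(\rho-1)m_v-2$ would satisfy $n_{t(e)}=\rho\,n_{o(e)}$ for all $e$. They would then vanish, as every vertex lies on a closed path of positive length. By Lemma \ref{lem:T}, $\cN$ contains all functions in $\chi_e\cD_E$ with integral zero. Given a vertex $v$, choose a path $c$ which starts with $e$, ends at $v$, and satisfies $C(c)\neq C(e)$. This is possible by passing through a vertex which emits two edges. For $h\in P_v\cD_E$ there is a scalar $\gamma$ such that $g=S_chS_c^*+\gamma(\chi_e-\chi_c)$ has integral zero. Then $g\in\cN$, and so $h=S_c^*gS_c\in\cN$. Therefore $\cN=\cD_E$.

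\smallskip\noindent\textbf{Relations (II) and (III).} Let $\chi_c\in\cN$. In the sum $\varphi(\chi_c)=\sum_{d,d'}u_{cd}u_{cd'}^*\ot S_dS_{d'}^*$, the elements $S_dS_{d'}^*$ with $d\neq d'$ are orthogonal to $\cD_F$. Hence $\varphi(\chi_c)=\sum_du_{cd}u_{cd}^*\ot\chi_d$. As this is a projection, each $u_{cd}$ is a partial isometry. This applies to all edges, and to all paths if $E$ is not critical. Relation (II) now follows from \eqref{eq:corner}. We also obtain $\sum_ep_{ef}=1$.

\smallskip\noindent\textbf{Relation (I).} Let $\varphi$ be a quantum isometry. The unitary $U_\varphi:B\ot H_E^1\to B\ot H_F^1$ has entries $(m_w/m_v)^{1/2}r_{vw}$ in the natural orthonormal bases. So
\[\sum_v\frac{m_w}{m_v}r_{vw}=1=\sum_w\frac{m_w}{m_v}r_{vw}.\]
For fixed $w$ the $r_{vw}$ are mutually orthogonal, so the first equality gives $m_v=m_w$ whenever $r_{vw}\neq0$. The second then says that $r$ is magic. From $\varphi(S_e)^*\varphi(S_e)=\varphi(P_{t(e)})$ we get $\sum_fq_{ef}=\sum_wr_{t(e)w}=1$.

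Next, $U_\varphi$ maps $B\ot H_E^{-2}$ onto $B\ot H_F^{-2}$ and respects the degree. By \eqref{eq:low}, it restricts to a unitary from $B\ot\operatorname{span}\{S_e^*\}$ onto $B\ot\operatorname{span}\{S_f^*\}$. Put $\vartheta=\rho_F/\rho_E$. We have $\tau(S_eS_e^*)=m_{t(e)}/\rho_E$, and $m_{t(e)}=m_{t(f)}$ when $u_{ef}\neq0$. So this unitary has entries $\vartheta^{-1/2}u_{ef}^*$, and therefore
\[\sum_fp_{ef}=\vartheta1=\sum_eq_{ef}.\]
Summing all entries of $p$ in two ways gives $|F^1|=\vartheta|E^1|$. Doing the same for $q$ gives $|E^1|=\vartheta|F^1|$. Hence $\vartheta=1$, and $p$ and $q$ are magic.
\end{proof}

For the last step we need two standard facts. By Podle\'s \cite{Pod}, an action of $\QG$ restricts, on some dense $*$-subalgebra, to a counital coaction of the Hopf $*$-algebra $\Pol(\QG)$. By Wang \cite[Theorem 3.1]{Wang}, such a coaction on $\C^n$ is given on the minimal projections by a magic unitary.

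\begin{thm}\label{thm:main}
Let $\ell=1$ if $E$ is critical, and $\ell=\infty$ otherwise. The action $\varphi_E^\ell$ is a quantum isometry. Every isometric action $\varphi$ of a compact quantum group $\QG$ on $C^*(E)$ is a quantum isometry, and there is a unique quantum group homomorphism $\pi:C(\QK_E^\ell)\to C(\QG)$ with $\varphi=(\pi\ot\id)\varphi_E^\ell$.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{prop:suff}. Let $\varphi$ be an isometric action, with coefficients $r$ and $u$ as in Proposition \ref{prop:nec}. The orthogonal projections $C^*(E)\to H^\zeta$ are bounded and of finite rank, and they are equivariant by Lemma \ref{lem:eigen}. They map the dense subalgebra of Podle\'s onto $H^\zeta$. So $\varphi$ is a counital coaction of $\Pol(\QG)$ on $\cA$, and in particular on the invariant subalgebras $\cD_0$ and $\cD_1$. Hence $r$ and $p$ are magic.

By Lemma \ref{lem:colour}, $\varphi$ preserves $\tau$ on $H^1$, and by Lemma \ref{lem:eigen} it does so on the other eigenspaces. Thus $U_\varphi$ preserves inner products, and it is onto by the density condition in the definition of an action. It respects the eigenspaces, so $\varphi$ is a quantum isometry.

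Proposition \ref{prop:nec} now shows that $r$ and $u$ satisfy the defining relations of $C(\QK_E^\ell)$. This yields $\pi$, which is unique because $\varphi$ determines its coefficients. Evaluating $(\Phi\ot\id)\varphi=(\id\ot\varphi)\varphi$ on the $S_e$ shows that $\pi$ intertwines the coproducts.
\end{proof}

\section{Properties of the edge Ariadne quantum groups}\label{sec:prop}

\subsection{Classical isometries}

\begin{prop}\label{prop:classical}
The isometric isomorphisms $C^*(E)\to C^*(F)$ are the maps $S_e\mapsto z_eS_{\sigma(e)}$, where $z\in\T^{E^1}$ and $\sigma:E\to F$ is a graph isomorphism. In particular, the isometry group of $(\cA,H,D)$ is $\T^{E^1}\rtimes\Aut(E)$.
\end{prop}

\begin{proof}
These maps are isometric by Proposition \ref{prop:suff}. Conversely, apply Proposition \ref{prop:nec}, with $B=\C$, to an isometric isomorphism and to its inverse. It restricts to isomorphisms between the algebras $\cD_0$ and between the algebras $\cD_1$ of the two graphs. So $r$ and $p=q=(|u_{ef}|^2)$ are permutation matrices, and (II) says that they form a graph isomorphism.
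\end{proof}

\subsection{Finite-dimensional models}

The relations do not force $r$ to intertwine the adjacency matrices, since $p$ and $q$ may match edges in different ways. The next construction exploits this freedom. The idea of gluing local isomorphisms by a counting argument is borrowed from proofs of Leighton's graph covering theorem (\cite{Lei}, \cite{SGW}).

\begin{prop}\label{prop:model}
Let $E$ and $F$ be fractionally isomorphic, and let $c\in E^n$ and $d\in F^n$ visit the same sequence of colours. Then there are complex matrices satisfying (I), (II) and (III) with $u_{cd}\neq0$.
\end{prop}

\begin{proof}
Define the colour of an edge to be the ordered pair of the colours of its endpoints. Let $\Omega$ be the set of triples $(\sigma,\sigma_+,\sigma_-)$ of colour-preserving bijections $\sigma:F^0\to E^0$ and $\sigma_\pm:F^1\to E^1$ such that
\[o\circ\sigma_+=\sigma\circ o,\qquad t\circ\sigma_-=\sigma\circ t.\]
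Bijections $\sigma$ exist by assumption. Given $\sigma$, choosing $\sigma_+$ amounts to choosing a colour-preserving bijection $o^{-1}(w)\to o^{-1}(\sigma(w))$ for each $w\in F^0$. This can be done in a positive number of ways, independent of $\sigma$. The same holds for $\sigma_-$, and the two choices are independent. Hence, for fixed $f$ and a uniformly chosen triple, both $\sigma_+(f)$ and $\sigma_-(f)$ are uniformly distributed over the edges of $E$ with the colour of $f$.

Let $X=\Omega\times\{0,\ldots,n\}$, and let $X_{ef}^\pm\subset X$ be the subset where $\sigma_\pm(f)=e$. We have just seen that $|X_{ef}^-|=|X_{ef}^+|$. Choose bijections $\beta_{ef}:X_{ef}^-\to X_{ef}^+$, and let $u_{ef}$ be the corresponding partial permutation matrices on $\ell^2(X)$. Let $r_{vw}$ be the characteristic function of the subset where $\sigma(w)=v$. Relations (I) and (II) hold by the definition of $\Omega$. Relation (III) holds because products of partial permutations are partial permutations.

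It remains to choose the $\beta_{ef}$ suitably. For $0\leq k\leq n$, take $\omega_k\in\Omega$ such that $\sigma$ sends the $k$-th vertex of $d$ to that of $c$, with $\sigma_-(d_k)=c_k$ if $k\geq1$ and $\sigma_+(d_{k+1})=c_{k+1}$ if $k<n$. The points $x_k=(\omega_k,k)$ are distinct, with $x_k\in X_{c_kd_k}^-$ and $x_{k-1}\in X_{c_kd_k}^+$. So we may require that $\beta_{c_kd_k}(x_k)=x_{k-1}$ for $1\leq k\leq n$. Then $u_{cd}\delta_{x_n}=\delta_{x_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The coefficients of a quantum isometry satisfy (I) and (II) by Proposition \ref{prop:nec}. So the graphs are fractionally isomorphic by Lemma \ref{lem:colour}. The converse, with $B$ a matrix algebra, follows from Propositions \ref{prop:model} and \ref{prop:suff}.
\end{proof}

For example, any two regular graphs with the same degree and the same number of vertices give quantum isometric triples. This applies to the matrices $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$, whose algebras have $K_0$-groups $0$ and $\mathbb Z/3$.

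\begin{cor}\label{cor:jump}
If $E$ is regular, then $\QK_E^\infty$ is a proper quantum subgroup of $\QK_E^1$.
\end{cor}

\begin{proof}
Take the above model with $F=E$, and a path $ef$ of length two. Let $K\subset\ell^2(X)$ be the subspace where $\sigma=\id$. As the degree is at least two, $q_{ee}$ and $p_{ff}$ restrict to non-trivial projections on $K$. So there is a unitary $Z$, equal to the identity on $K^\perp$, such that $Z^*q_{ee}Z$ does not commute with $p_{ff}$. Since $Z$ commutes with all $r_{vw}$, the partial isometries $u_{gh}Z$ still satisfy (I) and (II). But $(u_{ee}Z)(u_{ff}Z)$ is not a partial isometry.
\end{proof}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal C\subset C(\Sigma_E)$ be the algebra of functions which depend only on the sequence of colours. It is the closed span of the projections $\sum_{c\in K}\chi_c$, where $K$ is the set of paths with a given finite sequence of colours. We show that $\Fix\varphi_E^\ell=\{x:\varphi_E^\ell(x)=1\ot x\}$ equals $\mathcal C$ for both values of $\ell$.

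By Lemma \ref{lem:colour}, the sum of the $P_v$ over a colour is fixed by $\varphi_E^1$. If $y$ is fixed and $K$ is the set of edges of a given colour, then \eqref{eq:orth} and Lemma \ref{lem:colour} give
\[\varphi_E^1\Big(\sum_{e\in K}S_eyS_e^*\Big)=\sum_f\sum_{e\in K}p_{ef}\ot S_fyS_f^*=1\ot\sum_{f\in K}S_fyS_f^*.\]
By induction on the length, $\mathcal C\subset\Fix\varphi_E^1\subset\Fix\varphi_E^\infty$.

For the reverse inclusion we first reduce to the diagonal, as in \cite[Proposition 5.17]{FGS}. Let $(\gamma_e)_{e\in E^1}$ be the generators of a free group. Then $u_{ef}=\delta_{ef}\gamma_e$ and $r_{vw}=\delta_{vw}1$ satisfy (I)--(III). Composing with the canonical trace gives a state $\psi$ on $C(\QK_E^\infty)$ such that $(\psi\ot\id)\varphi_E^\infty(S_aS_b^*)=\delta_{ab}\chi_a$. Hence $\Fix\varphi_E^\infty\subset C(\Sigma_E)$.

If $h$ is the Haar state, then $(h\ot\id)\varphi_E^\infty$ is a conditional expectation onto $\Fix\varphi_E^\infty$, and it preserves each $\cD_n$ by Lemma \ref{lem:phi}. So it suffices to consider a fixed element $g=\sum_{c\in E^n}g_c\chi_c$. It satisfies $\sum_cg_cp_{cd}=g_d1$ for all $d$. The projections in this sum are mutually orthogonal, so $g_c=g_d$ whenever $p_{cd}\neq0$. By Proposition \ref{prop:model}, this is the case as soon as $c$ and $d$ visit the same sequence of colours. Thus $g\in\mathcal C$.

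Finally, $\mathcal C=\C1$ exactly when there is a single colour, that is, when $E$ is regular.
\end{proof}

In particular, by Lemma \ref{lem:phi}(2), every regular graph yields an ergodic action of the compact matrix quantum group $\QK_E^\infty$ on the Cantor set $\Sigma_E$. For the graph with one vertex and $N$ loops this is the action found in \cite{FGS}.

\subsection{Back to the Ariadne quantum groups of the vertex matrix}

We end with three questions from \cite{FGS}. Here all matrices are primitive with entries in $\{0,1\}$. Recall that the quantum automorphism group $\QAut(A)$ of \cite{Ban} is defined by a universal magic unitary commuting with $A$. The first question is that of \cite[Remark 3.7]{FGS}.

\begin{prop}
In the definition of $\QG_A^\ell$, the condition on the Perron--Frobenius vector follows from the other relations.
\end{prop}

\begin{proof}
A scalar vector $g$ is fixed by a magic unitary $p$ if and only if $g_i=g_j$ whenever $p_{ij}\neq0$. Since $p_{ij}$ and $q_{ij}$ vanish simultaneously, $p$ and $q$ have the same space of fixed vectors. It contains the constants, and it is invariant under $A$ because $Ap=qA$. So it contains $\lim_n\rho^{-n}A^n1$, which is a positive multiple of $m$.
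\end{proof}

The next example gives a negative answer to \cite[Question 5.15]{FGS}.

\begin{prop}
There is a primitive $8\times8$ matrix $M$ such that $\QAut(M)$ is trivial, while all generators of $C(\QG_M^\infty)$ are non-zero. Hence $\QG_M^1$ is not generated by $\QAut(M)$ and the diagonal subgroup $\widehat{\mathbb F}_8$.
\end{prop}

\begin{proof}
Let $M=\hat A$ be the edge matrix of the regular graph $E$ with
\[A=\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&0&0&1\\0&1&1&0\end{pmatrix}.\]
The graph is strongly connected and has a loop, so $M$ is primitive. By Propositions \ref{prop:qgroup} and \ref{prop:model}, all generators of $C(\QG_M^\infty)$ are non-zero.

A magic unitary $r$ commuting with $A$ satisfies $A_{ii}r_{ij}=A_{jj}r_{ij}$, so it fixes the vector $\delta_1$. It then fixes $A\delta_1=\delta_1+\delta_3$ and $A^T\delta_1=\delta_1+\delta_2$, so it is the identity matrix. Now let $p$ be a magic unitary commuting with $M$. The proof of Proposition \ref{prop:qgroup} provides $r$ such that (I) and (II) hold with $u=p=q$. By \eqref{eq:marg},
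\[(Ar)_{vw}=\sum_{o(e)=v,\ t(f)=w}p_{ef}=(rA)_{vw}.\]
So $r$ is the identity. By (II) so is $p$, as $E$ has no multiple edges.
\end{proof}

Lastly, \cite[Question 5.20]{FGS} asks whether the action on $O_A$ is ergodic when all generators of $C(\QAut(A))$ are non-zero. Such a graph is regular, since the vectors $A1$ and $A^T1$ are fixed by $\QAut(A)$. So for the quantum isometry group the answer is positive, by Theorem \ref{thmB}. For its subgroup $\QG_A^\infty$ the answer is negative.

\begin{prop}
For $i,j\in\mathbb Z/5$, let $A_{ij}=1$ if $j-i\in\{0,1,2\}$, and $A_{ij}=0$ otherwise. This graph is vertex transitive, but $\QG_A^\infty$ does not act ergodically on $O_A$.
\end{prop}

\begin{proof}
Since $p$ and $q$ are unitary, $Ap=qA$ implies $A^Tq=pA^T$. Hence $Mp=qM$ for $M=AA^TA$. Multiplying the $(i,l)$ entry of this identity by $q_{ik}$ on the left and by $p_{jl}$ on the right gives $(M_{ij}-M_{kl})q_{ik}p_{jl}=0$. So $u_{ik}u_{jl}=0$ unless $M_{ij}=M_{kl}$. By \cite[proof of Proposition 5.18]{FGS}, the action of $\QG_A^\infty$ is given on the edge projections by
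\[\chi_{(i,j)}\longmapsto\sum_{(k,l)\in E^1}(u_{ik}u_{jl})(u_{ik}u_{jl})^*\ot\chi_{(k,l)}.\]
As it is unital, it fixes $\sum_{(i,j)\in E^1}M_{ij}\chi_{(i,j)}$. This element is not a scalar, since $M_{00}=6$ and $M_{01}=7$.
\end{proof}

\end{document}
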